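\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{amsthm}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{keane}{Keane's theorem}
\newtheorem*{kms}{The Kerckhoff--Masur--Smillie theorem}

\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[Stable minimality under poor restrictions]{Stable minimality of interval exchange transformations with poor restrictions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of I.\,Dynnikov and A.\,Skripchenko, minimality of a uniquely ergodic interval exchange transformation
is stable under perturbations that keep its integral linear restrictions, provided that these restrictions are poor.
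We give a short proof that involves neither surfaces nor homology. We choose a subinterval on which the first return map
of the perturbed transformation satisfies Keane's condition by a comparison of signs.
The same subinterval yields the companion theorem on generic unique ergodicity, which is due to B.\,Weiss.
\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation splits an interval into finitely many pieces and reorders them by translations.
Our conventions are those of~\cite{ds}.

\begin{defi}
Let $\pi\in S_n$, $n\geqslant2$, and let $\mathbf a$ be a vector with positive coordinates in the simplex $\Delta^{n-1}$
of probability vectors. Put
$$x_i=\sum_{j\leqslant i}a_j,\qquad \widetilde x_i=\sum_{j\leqslant i}a_{\pi(j)},\qquad
w_l(\mathbf u)=\sum_{j\leqslant\pi^{-1}(l)}u_{\pi(j)}-\sum_{j\leqslant l}u_j\quad(\mathbf u\in\mathbb R^n).$$
\emph{The interval exchange transformation} $T_{\pi,\mathbf a}$ is the bijection of $[0,1)$ that shifts each interval
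$I_l=[x_{l-1},x_l)$ by $w_l(\mathbf a)$. It is \emph{minimal} if all its orbits are dense, and \emph{uniquely ergodic}
if the Lebesgue measure is its only invariant probability measure.
The permutation $\pi$ is \emph{irreducible} if it preserves none of the sets $\{1,\ldots,k\}$ with $1\leqslant k<n$.
\end{defi}

For irreducible $\pi$, M.\,Keane~\cite{k75} proved that $T_{\pi,\mathbf a}$ is minimal whenever the lengths $a_i$ are
rationally independent. H.\,Masur~\cite{m82} and W.\,Veech~\cite{v82} proved that it is uniquely ergodic for almost all~$\mathbf a$.
These results give no information about families in which the lengths obey integral linear relations.
M.\,Boshernitzan~\cite{b88} treated the families of rank two.

I.\,Dynnikov and A.\,Skripchenko~\cite{ds} divided arbitrary systems of such relations into \emph{rich} and \emph{poor} ones.
Their main theorem says that, in the poor case, minimality of a uniquely ergodic transformation is stable.
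Their paper also contains a theorem of B.\,Weiss, by which almost all nearby transformations in the family are uniquely ergodic.
These are Theorems~\ref{stable} and~\ref{generic} below, and we prove both in their original generality.

The proof of the first theorem in~\cite{ds} takes place in the relative homology of the suspension surface.
It compares a separating cycle with the asymptotic cycle, extends the resulting estimate by induction to all long
orbit segments of all admissible perturbations, and deduces minimality from H.\,Imanishi's theorem~\cite{i79} on foliations.
The proof of the second one combines a realization theorem of Y.\,Minsky and B.\,Weiss~\cite[Theorem~1.1]{mw}
with the theorem of S.\,Kerckhoff, H.\,Masur, and J.\,Smillie~\cite{kms}. It needs a separate reduction, in which
saddle connections are collapsed. Another route to the first theorem, through closed transversals and~\cite{mw},
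is indicated in~\cite{ds} without details.

Here one construction serves for both theorems. Poorness provides a linear \emph{height} function
that grows along the orbits of the discontinuities. We induce on the interval between $0$ and the nearest point whose height
is at most a large constant in absolute value. The cut points of the induced map then have negative heights, and those
of its inverse have positive heights. These finitely many inequalities imply Keane's condition for the perturbed induced map.
The only result quoted in the proof of Theorem~\ref{stable} is Keane's criterion, which is also used in~\cite{ds}.
For Theorem~\ref{generic} we plot the cut points against their heights and apply~\cite{kms} to the resulting polygon.
The theorems of Imanishi and Minsky--Weiss are not needed, and saddle connections require no separate case.

Several of the ingredients are borrowed. The vector that defines the height is dual to the separating cycle of~\cite{ds},
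and its positivity property is the one used by Minsky and Weiss~\cite{mw}. Linear drift of a conjugate coordinate along orbits
is the idea behind C.\,McMullen's Galois flux~\cite{mcm}; see also~\cite{plv}. The polygon is the classical one
of Masur and Veech (see~\cite{vi06}), and the passage from~\cite{kms} to Theorem~\ref{generic} through Fubini's theorem
is Weiss's. R.\,R\"uhr~\cite{r19} obtains such polygons, without inducing, under a convexity assumption.
Our contribution is the choice of the inducing interval by height, which makes the topological arguments unnecessary.

Section~\ref{prelim} contains the definitions and the classical facts that we use.
The two theorems are stated and proved in Section~\ref{main}.

\section{Preliminaries}\label{prelim}

From now on an irreducible $\pi$ and a vector $\mathbf a$ are fixed. We write $T$ for $T_{\pi,\mathbf a}$ and
$T_{\mathbf u}$ for $T_{\pi,\mathbf u}$.

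\subsection{Rich and poor restriction spaces}

Define a bilinear form on $\mathbb R^n$ by
$$\langle\mathbf u,\mathbf v\rangle=\sum_{l=1}^nu_l\,w_l(\mathbf v).$$
For $i<j$, the value $\langle e_i,e_j\rangle=-\langle e_j,e_i\rangle$ equals $1$ if $\pi^{-1}(i)>\pi^{-1}(j)$ and $0$ otherwise.
Also $\langle e_i,e_i\rangle=0$. Thus this is the skew-symmetric form $\langle\,,\rangle_\pi$ of~\cite{ds}.

\begin{defi}
\emph{A restriction} of $T$ is a linear form on $\mathbb R^n$ with integer coefficients that vanishes at $\mathbf a$.
The real span of any set of restrictions is \emph{a restriction space} of $T$, and the span of all of them is denoted by $\mathscr R(T)$.
A restriction space $\mathscr R$ is \emph{rich} if $\langle\,,\rangle$ is identically zero on the subspace
$\Ann\mathscr R\subset\mathbb R^n$ of common zeros of $\mathscr R$. Otherwise it is \emph{poor}.
\end{defi}

\subsection{Realized restrictions and deformation of orbits}

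Let
$$D=\{x_0,\ldots,x_{n-1}\},\qquad O=\bigcup_{k\in\mathbb Z}T^kD.$$
We attach linear forms $\mathbf u\mapsto y[\mathbf u]$ to the points $y\in O\cup\{1\}$ by the rules
\begin{equation}\label{rules}
x_i[\mathbf u]=u_1+\ldots+u_i\quad(0\leqslant i\leqslant n),\qquad
(Ty)[\mathbf u]=y[\mathbf u]+w_l(\mathbf u)\quad(y\in O\cap I_l),
\end{equation}
the second rule being applied both forward and backward. These forms have integer coefficients, and $y[\mathbf a]=y$.

An ambiguity arises only from \emph{connections}, that is, from equalities $T^kx_i=x_j$ with $k\geqslant1$ and $x_i,x_j\in D$.
A connection attaches two forms to $x_j$, and their difference is a restriction of $T$.

\begin{defi}
We call the restrictions coming from connections \emph{realized}. Their span is denoted by $\mathscr R_0$,
and we put $L_0=\Ann\mathscr R_0$.
\end{defi}

Any two forms attached to one point differ by an element of $\mathscr R_0$. Hence $y[\mathbf u]$ is well defined for
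$\mathbf u\in L_0$, and we use it only for such $\mathbf u$.

\begin{rema}
In~\cite{ds}, the space $\mathscr R_0$ is spanned by the relative homology classes of simple arcs and loops lying in leaves
of the suspension foliation. Every connection is a chain of connections that avoid $D$ at intermediate times.
One of these is $Tx_{\pi(1)-1}=x_0$, whose restriction is zero. Each of the others traces a segment of a leaf between
singular or marked points, and the class of that segment is, up to sign, its restriction.
So our $\mathscr R_0$ is contained in that of~\cite{ds}, and the theorems below imply the statements given there.
\end{rema}

\begin{exam}
Let $n=2$ and let $a_1$ be irrational, so that $T$ is an irrational rotation. Then $\mathscr R_0=0$, the set $O$ is the orbit of $0$,
and for $\mathbf b=(-1,1)$ we get $(T^k0)[\mathbf b]=k$. In this case $y[\mathbf b]$ is just the time at which the orbit visits $y$.
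Lemma~\ref{height} will provide a similar clock in general.
\end{exam}

The rules~\eqref{rules} also govern right endpoints. Namely, suppose that $[y,z)\subset I_l$, where $y,z\in O\cup\{1\}$,
and that $T[y,z)=[y',z')$. Then
\begin{equation}\label{ends}
y'[\mathbf u]-y[\mathbf u]=z'[\mathbf u]-z[\mathbf u]=w_l(\mathbf u).
\end{equation}
Only the case $z=x_l$, $z'=\widetilde x_{\pi^{-1}(l)}$ needs a check. It follows from the identity
$\widetilde x_j[\mathbf u]=u_{\pi(1)}+\ldots+u_{\pi(j)}$, which holds because $\widetilde x_n=x_n$ and
$\widetilde x_j=Tx_{\pi(j+1)-1}$ for $j<n$.

\subsection{Three classical facts}

The first is from~\cite{k75}; see also~\cite{vi06}.

\begin{keane}
Let $S$ be an exchange of at least two intervals with an irreducible permutation. If $S^k\alpha\ne\alpha'$ for all $k\geqslant1$
and all interior cut points $\alpha,\alpha'$, then $S$ is minimal.
\end{keane}

The second is from~\cite{kms}. It is used only in Theorem~\ref{generic}.

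\begin{kms}
On a compact translation surface, the straight line flow in almost every direction is uniquely ergodic.
Consequently, so is its first return map to a transverse segment.
\end{kms}

The third is standard too, but we include the proof because $T$ is discontinuous.

\begin{prop}\label{uniform}
Let $T$ be uniquely ergodic. Then for every $N\geqslant2$ the number
$$\delta_N=\inf\{|T^ky-y|\;;\;y\in[0,1),\ 0<|k|<N\}$$
is positive. If $g$ is bounded and has finitely many discontinuities, then the averages
$\frac1k\sum_{j=0}^{k-1}g(T^jy)$ converge to $\int_0^1g$ uniformly in $y$.
\end{prop}

\begin{proof}
The function $T^ky-y$ takes finitely many values. None of them is zero for $k\ne0$, as a periodic orbit would carry
an invariant measure. So $\delta_N>0$.

Let $\mu$ be a weak limit, on $[0,1]$, of uniform measures on orbit segments whose lengths tend to infinity.
An orbit visits an open interval of length $\delta_N$ at most once in $N$ consecutive steps, so $\mu$ has no atoms.
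The convergence therefore holds on all bounded functions with finitely many discontinuities.
Applying this to $\varphi\circ T-\varphi$ with $\varphi$ continuous, we see that $\mu$ is invariant.
Thus every such limit is the Lebesgue measure, and the claim follows by compactness.
\end{proof}

\section{Stability under poor restrictions}\label{main}

\begin{defi}
A minimal transformation $T$ with a restriction space $\mathscr R$ is \emph{$\mathscr R$-stably minimal} if $T_{\mathbf u}$
is minimal for all $\mathbf u\in\Delta^{n-1}$ that are sufficiently close to $\mathbf a$ and satisfy $\mathscr R(T_{\mathbf u})=\mathscr R$.
\end{defi}

\begin{theo}[Dynnikov--Skripchenko]\label{stable}
Suppose that $T$ is minimal and uniquely ergodic, and that $\mathscr R(T)$ is poor. Then $T$ is $\mathscr R$-stably minimal
for every restriction space $\mathscr R$ with $\mathscr R_0\subset\mathscr R\subset\mathscr R(T)$.
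\end{theo}

\begin{proof}
Put $L=\Ann\mathscr R(T)$, so that $\mathbf a\in L\subset L_0$. We begin with the height function.

\begin{lemm}\label{height}
There are $\mathbf b\in L$ with $\sum_ib_i=0$ and $N\geqslant2$ such that the function $h(y)=y[\mathbf b]$ satisfies
$$h(T^ky)\geqslant h(y)+k\qquad\text{for all }y\in O,\ k\geqslant N.$$
\end{lemm}

\begin{proof}
The space $L$ is spanned by integer vectors. By poorness, one of them, $\mathbf b$, is such that the form
$\langle\,\cdot\,,\mathbf b\rangle$ is not identically zero on $L$. This form has integer coefficients but is not a restriction of $T$,
which means that $\langle\mathbf a,\mathbf b\rangle\ne0$. Adding a multiple of $\mathbf a$ to $\mathbf b$ and rescaling,
we arrange that $\sum_ib_i=0$ and $\langle\mathbf a,\mathbf b\rangle=2$.

Let $g$ be the step function equal to $w_l(\mathbf b)$ on $I_l$. Then $\int_0^1g=\langle\mathbf a,\mathbf b\rangle=2$,
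and~\eqref{rules} gives $h(T^ky)-h(y)=\sum_{j=0}^{k-1}g(T^jy)$. It remains to apply Proposition~\ref{uniform}.
\end{proof}

Next we choose the inducing interval.

\begin{lemm}\label{interval}
There are $C>0$ and $\xi\in O\setminus\{0\}$ with $|h(\xi)|\leqslant C$ such that the set $Z=D\cup\{\xi\}$
is disjoint from $(0,\xi)$, and every point $y=T^kz\in(0,\xi)$ with $z\in Z$ satisfies
$$h(y)>C\quad\text{if }k>0,\qquad h(y)<-C\quad\text{if }k<0.$$
\end{lemm}

\begin{proof}
By Lemma~\ref{height} the set $E_C=\{y\in O\;;\;|h(y)|\leqslant C\}$ is finite. As $C$ grows, these sets exhaust the dense set $O$.
Take $C$ so large that $E_C$ contains $T^kD$ for all $|k|<N$, and the least positive element $\xi$ of $E_C$ is less than $\delta_N$.
Then $Z\subset E_C$, and $E_C$ is disjoint from $(0,\xi)$.

Let $y=T^kz\in(0,\xi)$. We have $|k|\geqslant N$: for $z\in D$ this holds because $y\notin E_C$, and for $z=\xi$ because $0<|y-\xi|<\delta_N$.
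Hence $h(y)-h(z)$ has the sign of $k$. Since $|h(z)|\leqslant C<|h(y)|$, so does $h(y)$.
\end{proof}

Let $S$ be the first return map of $T$ to $J=[0,\xi)$. We recall its usual description in order to locate the cut points.
By Proposition~\ref{uniform}, every sufficiently long orbit segment meets $(0,\xi)$.
For each $z\in Z$, mark the first of the points $T^{-1}z,T^{-2}z,\ldots$ that lies in $(0,\xi)$.
The marked points cut $J$ into half-open intervals $J_1,\ldots,J_m$ with left endpoints $0=\alpha_1<\ldots<\alpha_m$.

The interior of $J_s$ cannot hit $Z$ before, or at, the first time $r_s\geqslant1$ when it meets $(0,\xi)$ again,
for otherwise it would contain a marked point. So $r_s$ is the return time of all of $J_s$, and each of the \emph{floors}
$T^kJ_s$, $0\leqslant k<r_s$, is an interval contained in a single $I_l$. The floors tile $[0,1)$, and the intervals
$SJ_s=T^{r_s}J_s$ tile $J$. In particular, all their endpoints lie in $O\cup\{1\}$.

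Put $\beta_s=S\alpha_s$. We have $\alpha_s=T^{-j}z$ for some $z\in Z$ and $j\geqslant0$ such that none of $T\alpha_s,\ldots,T^j\alpha_s$
lies in $(0,\xi)$; for $s=1$ take $z=0$, $j=0$. If $\beta_s\ne0$, it follows that $\beta_s=T^{r_s-j}z$ with $r_s-j>0$.
Thus Lemma~\ref{interval} gives
\begin{equation}\label{signs}
h(\alpha_s)<-C\ \text{ unless }\alpha_s=0,\qquad h(\beta_s)>C\ \text{ unless }\beta_s=0.
\end{equation}
Note also that $h(0)=0$.

For $F=[y,z)$ write $F[\mathbf u]=[\,y[\mathbf u],z[\mathbf u]\,)$. The endpoints of the intervals $I_l$ and $T^kJ_s$,
$0\leqslant k\leqslant r_s$, form a finite set. Let $U$ be a neighborhood of $\mathbf a$ in $\Delta^{n-1}\cap L_0$ so small that,
for $\mathbf u\in U$, the map $y\mapsto y[\mathbf u]$ is strictly increasing on this set.

\begin{lemm}\label{towers}
For $\mathbf u\in U$, the first return map $S_{\mathbf u}$ of $T_{\mathbf u}$ to $J[\mathbf u]$ translates each
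$J_s[\mathbf u]$ onto $(SJ_s)[\mathbf u]$. If $S_{\mathbf u}$ is minimal, or uniquely ergodic, then so is $T_{\mathbf u}$.
\end{lemm}

\begin{proof}
The order of the endpoints is unchanged, and therefore so are all the tilings and inclusions above.
If a floor $F$ lies in $I_l$, then $T_{\mathbf u}$ shifts $F[\mathbf u]\subset I_l[\mathbf u]$ by $w_l(\mathbf u)$, and the image is
$(TF)[\mathbf u]$ by~\eqref{ends}. So $T_{\mathbf u}$ is a tower over $S_{\mathbf u}$ whose floors $F[\mathbf u]$ tile $[0,1)$.
Both assertions follow.
\end{proof}

Now let $\mathbf u\in U$ and $\mathscr R(T_{\mathbf u})=\mathscr R$. Since $\mathscr R\supset\mathscr R_0$, this covers all perturbations
under consideration. The map $S_{\mathbf u}$ has the same permutation as the minimal map $S$, so this permutation is irreducible and $m\geqslant2$.
On $J_s[\mathbf u]$ the map $S_{\mathbf u}$ is the shift by
$$v_s(\mathbf u)=\beta_s[\mathbf u]-\alpha_s[\mathbf u],$$
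and $v_s(\mathbf b)\geqslant0$ by~\eqref{signs}.

Suppose that $S_{\mathbf u}^k(\alpha_p[\mathbf u])=\alpha_q[\mathbf u]$ with $k\geqslant1$ and $p,q\geqslant2$. Then
$$\alpha_q[\mathbf u]=\beta_p[\mathbf u]+v_{s_1}(\mathbf u)+\ldots+v_{s_{k-1}}(\mathbf u)$$
for some indices $s_1,\ldots,s_{k-1}$. This is an integral linear relation on $\mathbf u$, so it belongs to $\mathscr R\subset\mathscr R(T)$
and holds for $\mathbf b$ as well. But at $\mathbf b$ the left-hand side is negative and the right-hand side is nonnegative, by~\eqref{signs}.
This contradiction shows that Keane's theorem applies to $S_{\mathbf u}$. By Lemma~\ref{towers}, $T_{\mathbf u}$ is minimal.
\end{proof}

The neighborhood $U$ does not depend on $\mathscr R$. It also serves for the second theorem.

\begin{theo}[Weiss]\label{generic}
Let $T$ and $\mathscr R$ be as in Theorem~\ref{stable}. Then $\mathbf a$ has a neighborhood $V$ in the polyhedron
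$$P=\{\mathbf u\in\Delta^{n-1}\;;\;\mathscr R(T_{\mathbf u})\supset\mathscr R\}=\Delta^{n-1}\cap\Ann\mathscr R$$
such that $T_{\mathbf u}$ is uniquely ergodic for Lebesgue almost every $\mathbf u\in V$.
\end{theo}

\begin{proof}
We keep the notation of the previous proof, take $U$ open, and put $V=U\cap P$. The vector $\mathbf b$ is parallel to $P$,
since $\mathbf b\in L$ and $\sum_ib_i=0$.

For $\mathbf u\in V$, draw two broken lines in the plane with vertices $(y[\mathbf u],h(y))$, taken from left to right.
For the first one, $y$ runs over the endpoints of the intervals $J_s$, and for the second one over those of the intervals $SJ_s$.
Both lines join $(0,0)$ to $(\xi[\mathbf u],h(\xi))$. The chord between these two points lies in the strip $\mathbb R\times[-C,C]$.
By~\eqref{signs}, the intermediate vertices of the first line lie below this strip, and those of the second lie above it.
So the two lines bound a simple polygon $Q(\mathbf u)$, with the chord as a diagonal.

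Summing~\eqref{ends} along the tower over $J_s$, for $\mathbf u$ and for $\mathbf b$, we see that the upper side corresponding to $SJ_s$
is the translate by $(v_s(\mathbf u),v_s(\mathbf b))$ of the lower side corresponding to $J_s$.
Gluing these pairs of sides gives a translation surface $X(\mathbf u)$.
In the horizontal coordinate, the first return map of its downward flow to the chord is $S_{\mathbf u}$.

Suppose that $\mathbf u+t\mathbf b\in V$. Since $y[\mathbf u+t\mathbf b]=y[\mathbf u]+t\,h(y)$, the shear
$(p,q)\mapsto(p+tq,q)$ takes $Q(\mathbf u)$ to $Q(\mathbf u+t\mathbf b)$. Hence $S_{\mathbf u+t\mathbf b}$ is a first return map of the flow
in the direction $(t,-1)$ on the fixed surface $X(\mathbf u)$. By the Kerckhoff--Masur--Smillie theorem and Lemma~\ref{towers},
$T_{\mathbf u+t\mathbf b}$ is uniquely ergodic for almost all such $t$.

Fubini's theorem completes the proof once we know that unique ergodicity is a Borel condition on $\mathbf u$.
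By Proposition~\ref{uniform}, it is equivalent to the uniform convergence of the averages of all monomials to their integrals.
By right continuity, uniform convergence can be tested at rational points, so the condition is indeed Borel.
\end{proof}

\begin{rema}
In both theorems, poorness and unique ergodicity can be replaced by one weaker assumption on the minimal map $T$:
there is $\mathbf b\in\Ann\mathscr R(T)$ such that $\sum_l\mu(I_l)w_l(\mathbf b)>0$ for every invariant probability measure $\mu$.
This corresponds to the weak version of a separating cycle discussed in~\cite{ds}.

Indeed, subtracting a multiple of $\mathbf a$ from $\mathbf b$ does not change these sums, since $\int(Ty-y)\,d\mu=0$.
A minimal map has no periodic points, so the proof of Proposition~\ref{uniform} still shows that all limits of uniform measures on long orbit
segments are invariant and nonatomic. This gives Lemma~\ref{height} after rescaling $\mathbf b$. As all invariant measures have full support,
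it also shows that long orbit segments meet $(0,\xi)$. The rest of the argument is unchanged.
We do not address the conjecture of~\cite{ds} that the unique ergodicity assumption can simply be omitted.
\end{rema}

\end{document}
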